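\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\f}{\mathfrak{f}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}

\title[Magnetic response of disordered quantum gases]{A short proof of the
thermodynamic limit for the magnetic response of disordered quantum gases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{82B10, 82B44, 81Q10}
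\keywords{Random Schr\"odinger operators, diamagnetism, thermodynamic limit,
Brownian loops, Chebyshev polynomials}

\begin{document}

\begin{abstract}
Briet and Savoie proved that the pressure, the magnetization and the zero-field
susceptibility of an ideal quantum gas in an ergodic random potential have
non-random thermodynamic limits, and they expressed these limits through the
resolvent. We give a short proof of their theorems, formulas included. Brownian
loops control the Gibbs semigroup at slightly complex magnetic fields. A Chebyshev
expansion and the three-lines theorem carry this control over to every admissible
fugacity. The same argument gives the convergence of the derivatives of all orders
at every value of the field, for any ergodic Kato-decomposable potential.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The magnetization and the susceptibility of a gas of charged particles are the
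first two derivatives of its pressure with respect to the magnetic field. We ask
whether these derivatives commute with the thermodynamic limit. The obstacle is the
linear growth of the vector potential: in a box of side $L$, a direct estimate
loses a factor $L$ with each derivative.

For the perfect gas the question goes back to Angelescu, Bundaru and Nenciu
\cite{ABN}; see also \cite{C}. Briet, Cornean and Louis settled it to all orders,
first at small fugacity \cite{BCL1} and then at all fugacities \cite{BCL2}. The
pressure with a singular periodic potential was treated in \cite{BCS}, and Briet
and Savoie \cite{BS} obtained the result for random potentials that concerns us
here. The volume-independent bounds in \cite{BCL1,BCL2,BS} come from gauge
invariant magnetic perturbation theory in the box. In \cite{BS} this requires
pointwise bounds on the gradient of the Dirichlet Green function, a comparison of
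Green functions near the boundary, and continuity estimates for the bulk traces.
The bulk magnetization was later studied for lattice models \cite{ST} and for
smooth two-dimensional models \cite{CMT}. We know of no other proof of the theorems
of \cite{BS}.

Our proof uses no resolvent in finite volume. It has three steps.
\begin{enumerate}
\item On a closed Brownian path the field couples only to the enclosed area, which
does not depend on the position of the path. Hence the trace per unit volume of
$\e^{-tH}$ is holomorphic in the field in a strip of half-width $1/t$, with a bound
independent of $L$.
\item The pressure is a geometrically convergent series whose $k$-th term is the
trace of a polynomial of degree $k$ in $\e^{-\beta H}$. By the three-lines theorem,
each derivative of this term costs only a factor of order $k^2$.
\item The formulas of \cite{BS} are the coefficients of the ordinary resolvent
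expansion, evaluated at the point where the vector potential vanishes.
\end{enumerate}

The ingredients have earlier sources. Brownian bridges were applied to orbital
magnetism by Macris, Martin and Pul\'e \cite{MMP1,MMP2}. Combining them with the
ergodic theorem is Pastur's method for the density of states \cite{PF}; see
\cite{U} for magnetic fields. Expanding in Chebyshev polynomials in one variable
and interpolating in another is an idea from Bernstein's theory of separately
analytic functions, see \cite{JP}. Commutator expressions for the operators $T_j$
below are also used in \cite[Sect.~5]{BS}. What we add is the use of step (2) in
place of magnetic perturbation theory, and the shortcut (3).

\subsection{The setting and the main result}

Let $V^{(\omega)}(x)$ be a real, jointly measurable random field on $\R^3$ over a
complete probability space $(\Omega,\mathcal F,\mathbb P)$, with expectation $\E$.
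Write $V_\pm:=\max\{\pm V,0\}$. A function $W$ is in the Kato class if
\[
\lim_{r\downarrow0}\ \sup_{x\in\R^3}\int_{|x-y|<r}\frac{|W(y)|}{|x-y|}\,\dd y=0 .
\]
We make two assumptions.
\begin{itemize}
\item[(E)] There is an ergodic group $\{\tau_y\}_{y\in\R^3}$ of measure-preserving
maps of $\Omega$ such that $V^{(\tau_y\omega)}(x)=V^{(\omega)}(x-y)$.
\item[(K)] Almost surely $V^{(\omega)}$ is Kato decomposable: $V_-^{(\omega)}$ is
in the Kato class, and so is the restriction of $V_+^{(\omega)}$ to every ball.
\end{itemize}

Let $\Lambda_L:=(-L/2,L/2)^3$ for $L\in(0,\infty]$, and
$a(x):=\frac12(-x_2,x_1,0)$. For $b=qB/c\in\R$, where $B$ is the field strength and
$q$ the charge, let
\[
H_L(b):=\tfrac12(i\nabla+ba)^2+V^{(\omega)}\quad\text{on }L^2(\Lambda_L)
\]
be defined by closing the quadratic form on $C_0^\infty(\Lambda_L)$. For finite $L$
this imposes Dirichlet conditions. We usually omit $\omega$. Let $E_0$ be the almost
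sure value of $\inf\sigma(H_\infty(0))$.

Let $\epsilon=+1$ for fermions and $\epsilon=-1$ for bosons. The inverse
temperature $\beta$, the field $b$ and the fugacity $z$ range over the open set
\[
\cU_\epsilon:=\big\{(\beta,b,z)\in(0,\infty)\times\R\times\C:\
\epsilon z\e^{-\beta E_0}\notin(-\infty,-1]\big\}.
\]
Put $\f(E):=\ln(1+\epsilon z\e^{-\beta E})$ for $E\ge E_0$, with the principal
branch. For $L<\infty$, the pressure, the density and the generalized
susceptibilities are
\[
P_L:=\frac{\epsilon}{\beta|\Lambda_L|}\operatorname{Tr}\f(H_L(b)),\qquad
\rho_L:=\beta z\,\partial_zP_L,\qquad
\mathcal X_{L,n}:=\Big(\frac qc\Big)^n\partial_b^nP_L .
\]
The cases $n=1,2$ are the magnetization and the susceptibility.

We now recall the bulk operators of \cite{BS}. Let $R(x,y)$ be the integral kernel
of $R:=(H_\infty(b)-\xi)^{-1}$. Let $T_1,T_2$ be the operators with kernels
\begin{equation}\label{Tkernel}
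T_1(x,y):=a(x-y)\cdot(i\nabla_x+ba(x))R(x,y),\qquad
T_2(x,y):=\tfrac12|a(x-y)|^2R(x,y),
\end{equation}
where the gradient is distributional. Let $\Gamma$ be a positively oriented contour
around $[E_0,\infty)$, at positive distance from it. We take it to consist of
finitely many segments and of two half-lines along which $\Re\xi\to+\infty$. We
require that $\f$ extend holomorphically to a neighborhood of the closed region
that $\Gamma$ surrounds, and be $O(\e^{-\beta\Re\xi})$ there. The boundary of a thin
half-strip qualifies, and so does the contour $\Gamma_K$ of \cite{BS}. Set
\begin{equation}\label{Ln}
\begin{gathered}
\cL_0:=\frac{i}{2\pi}\int_\Gamma\f(\xi)R\,\dd\xi=\f(H_\infty(b)),\qquad
\cL_1:=-\frac{i}{2\pi}\int_\Gamma\f(\xi)RT_1\,\dd\xi,\\
\cL_2:=\frac{i}{\pi}\int_\Gamma\f(\xi)R\,(T_1^2-T_2)\,\dd\xi .
\end{gathered}
\end{equation}
Proposition \ref{bulk} shows that these operators are well defined and have
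continuous kernels.

\begin{theorem}\label{main}
Assume \textup{(E)} and \textup{(K)}, and let
$P_\infty:=\frac{\epsilon}{\beta}\E[\cL_0(0,0)]$.
\begin{itemize}
\item[i)] On $\cU_\epsilon$, the function $P_\infty$ is $C^\infty$ in $b$, and each
$\partial_b^nP_\infty$, $n\ge0$, is holomorphic in $z$. Almost surely the same holds
for every $P_L$.
\item[ii)] There is a single event of probability one on which, for all $m,n\ge0$,
\[
\lim_{L\to\infty}\partial_z^m\partial_b^nP_L=\partial_z^m\partial_b^nP_\infty
\quad\text{uniformly on compact subsets of }\cU_\epsilon .
\]
In particular $\rho_L\to\beta z\,\partial_zP_\infty$ and
$\mathcal X_{L,n}\to\mathcal X_{\infty,n}:=(q/c)^n\partial_b^nP_\infty$.
\item[iii)] Everywhere on $\cU_\epsilon$,
\[
\mathcal X_{\infty,n}=\Big(\frac qc\Big)^n\frac{\epsilon}{\beta}\,\E[\cL_n(0,0)],
\qquad n=0,1,2.
\]
\end{itemize}
\end{theorem}

\subsection{Discussion and examples}

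Theorem \ref{main} contains all parts of Theorems 1.1 and 1.2 of \cite{BS}. There,
besides (E), it is assumed that $V=V_1+V_2$ with
$V_1\in L^p_{\mathrm{uloc}}(\R^3)$, $p>3$, and
$0\le V_2\le C(\omega)(1+|x|^\alpha)$, where $\alpha<\frac13$ or $\alpha<\frac14$.
This implies (K), because $V_-\le|V_1|$, $V_+\le|V_1|+V_2$, and
$L^p_{\mathrm{uloc}}(\R^3)$ lies in the Kato class for $p>\frac32$. The convergence
in \cite{BS} is uniform in $(\beta,z)\in[\beta_1,\beta_2]\times K$, for a compact
set $K$ of fugacities admissible at these temperatures. This is covered by ii),
since $[\beta_1,\beta_2]\times\{b\}\times K$ is then compact in $\cU_\epsilon$.

The theorem also gives the susceptibility at $b\neq0$ and the limits of all higher
derivatives. It needs no growth condition on $V_+$, and it allows Coulomb
singularities. For instance, it applies to a Poisson field whose single-site
potential is non-negative, compactly supported and in $L^p$ for some $p>\frac32$.

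\subsection{The content}

Sections 2, 3 and 4 carry out steps (1), (2) and (3), and Section 5 assembles them.
Two routine operator lemmas are proved in the Appendix. No result of \cite{BS} is
used.

\section{Regularity of the Gibbs semigroup in the $b$-parameter}

\subsection{Preliminaries}

Let $\mathbf P_t$ and $\mathbf E_t$ be the law and the expectation of the Brownian
bridge $\gamma:[0,t]\to\R^3$ with $\gamma(0)=\gamma(t)=0$. Let
$\Phi:=\int_0^ta(\gamma)\cdot\dd\gamma$ be its stochastic area in the
$(x_1,x_2)$-plane. We use the following classical facts, in which $V$ is any
Kato-decomposable potential, $b\in\R$ and $L\in(0,\infty]$.

\begin{itemize}
\item[(F1)] \emph{Forms} \cite[Sect.~2]{BHL}. One has
$H_L(b)\ge\inf\sigma(H_\infty(0))$. The potential $V_-$ is infinitesimally form
bounded relative to $(i\nabla+ba)^2$. The form domain of $H_\infty(b)$ consists of
all $\psi\in L^2$ such that $(i\nabla+ba)\psi$ and $V_+^{1/2}\psi$ are square
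integrable.

\item[(F2)] \emph{Feynman--Kac--It\^o formula} \cite[Sect.~6]{BHL}. The operator
$\e^{-tH_L(b)}$ has a kernel $G_L(x,y;t,b)$, continuous in $(x,y,t)$, and
\begin{equation}\label{FK}
G_L(x,x;t,b)=(2\pi t)^{-3/2}\,\mathbf E_t\Big[\e^{-ib\Phi}\,
\e^{-\int_0^tV(x+\gamma(s))\dd s}\,\mathbf 1_{\{x+\gamma\subset\Lambda_L\}}\Big].
\end{equation}
Here we used $\int_0^ta(x+\gamma)\cdot\dd\gamma=\Phi$, which holds because $a$ is
linear and $\gamma$ is closed.

\item[(F3)] \emph{Kernel bound} (\cite[Sect.~B1]{Si} and the diamagnetic inequality
\cite[Sect.~2]{BHL}). There is a constant $C$, depending only on $V$, such that
$|G_\infty(x,y;t,b)|\le Ct^{-3/2}\e^{Ct}$.

\item[(F4)] \emph{L\'evy's area formula} \cite{L}. For real $s$ with $|s|<\pi/t$,
$\mathbf E_t[\e^{2s\Phi}]=st/\sin(st)$.

\item[(F5)] \emph{Ergodic theorem} \cite[Prop.~1.13]{PF}. If $g\in L^1(\Omega)$ and
$g(\tau_x\omega)$ is jointly measurable, then
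$|\Lambda_L|^{-1}\int_{\Lambda_L}g(\tau_x\omega)\,\dd x\to\E[g]$ almost surely as
$L\to\infty$.
\end{itemize}

The next lemma gives a meaning to kernels at a point. It is a standard consequence
of (F2) and (F3), in the spirit of \cite[Sect.~B7]{Si}, and is proved in the
Appendix. Scalar products are antilinear in the first argument.

\begin{lemma}\label{kernels}
Let $V$ be Kato decomposable and $\xi_0<0$ sufficiently negative. Put
$Y:=(H_\infty(b)-\xi_0)^{-1}$. There is a continuous map
$x\mapsto r_x\in L^2(\R^3)$, bounded uniformly in $b$, with the following
properties for every bounded operator $M$.
\begin{itemize}
\item[i)] $MY$ has the locally square integrable kernel $(Mr_y)(x)$, and
$\|MY\varphi\|_2\le C\|M\|\,\|\varphi\|_1$ with $C$ independent of $b$.
\item[ii)] $YMY$ has the bounded continuous kernel $\langle r_x,Mr_y\rangle$ and is
locally trace class.
\end{itemize}
\end{lemma}

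To treat finite and infinite volume together, we introduce positive measures
$\nu_{L,b}$, which by (F1) are almost surely all supported in $[E_0,\infty)$:
\begin{align*}
\nu_{L,b}(\dd E)&:=|\Lambda_L|^{-1}\operatorname{Tr}\mathbf 1_{\dd E}(H_L(b))
\qquad(L<\infty),\\
\nu_{\infty,b}(\dd E)&:=(E-\xi_0)^2\langle r_0,\mathbf 1_{\dd E}(H_\infty(b))r_0\rangle .
\end{align*}
By Lemma \ref{kernels} ii), $\int g\,\dd\nu_{\infty,b}=g(H_\infty(b))(0,0)$ whenever
$(E-\xi_0)^2g(E)$ is bounded on $[E_0,\infty)$. Define
\[
Z_L(t,b):=\int\e^{-t(E-E_0)}\,\nu_{L,b}(\dd E),\qquad L\in(0,\infty].
\]
The trace of a positive operator with a continuous kernel is the integral of its
diagonal. Hence
\begin{equation}\label{Zdiag}
Z_L(t,b)=\frac{\e^{tE_0}}{|\Lambda_L|}\int_{\Lambda_L}G_L(x,x;t,b)\,\dd x\quad(L<\infty),
\qquad Z_\infty(t,b)=\e^{tE_0}G_\infty(0,0;t,b).
\end{equation}
Note that $Z_\infty$ is still random. It is measurable by \eqref{FK} and Fubini's
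theorem.

\subsection{Analyticity in a strip and the ergodic limit}

\begin{proposition}\label{heat}
There is a non-random $\kappa\ge0$ such that, almost surely:
\begin{itemize}
\item[i)] For all $L\in(0,\infty]$ and $t>0$, $Z_L(t,\cdot)$ extends holomorphically
to $|\Im b|<\pi/t$, and
\[
|Z_L(t,b)|\le t^{-3/2}\e^{\kappa(1+t)}\qquad\text{for }|\Im b|\le1/t .
\]
\item[ii)] As $L\to\infty$, $Z_L\to\E[Z_\infty]$ locally uniformly on
$(0,\infty)\times\R$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\kappa_0(\omega)$ be the least constant such that
\begin{equation}\label{kappa}
\mathbf E_t\Big[\e^{2\int_0^tV_-(x+\gamma(s))\dd s}\Big]^{1/2}\le\e^{\kappa_0(1+t)}
\qquad\text{for all }t>0,\ x\in\R^3 .
\end{equation}
Apply (F2) and (F3) to the potential $-2V_-$ with $b=0$. They show that $\kappa_0$
is almost surely finite. They also show that rational $t$ and $x$ suffice in
\eqref{kappa}, so $\kappa_0$ is measurable. Being $\tau$-invariant, it is almost
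surely constant.

i) For complex $b$ with $|\Im b|<\pi/t$, apply the Cauchy--Schwarz inequality with
(F4) and \eqref{kappa}. The modulus of the integrand in \eqref{FK} has expectation
at most
\[
\Big(\frac{t\,\Im b}{\sin(t\,\Im b)}\Big)^{1/2}\e^{\kappa_0(1+t)} .
\]
By the theorems of Fubini and Morera, \eqref{FK} and \eqref{Zdiag} define the
holomorphic extension. The bound holds with $\kappa=\kappa_0+|E_0|$.

ii) For real $b$, Cauchy's inequality gives
$|\partial_bZ_L|\le t^{-1/2}\e^{\kappa(1+t)}$. The inequality
$s\e^{-ts}\le\frac2t\e^{-ts/2}$ for $s\ge0$ gives
$|\partial_tZ_L(t,b)|\le\frac2tZ_L(t/2,b)$. So the functions $Z_L$ and
$\E[Z_\infty]$ are locally Lipschitz, uniformly in $L$. It therefore suffices to
prove almost sure convergence at each of the countably many rational points
$(t,b)$. By \eqref{FK}, \eqref{kappa} and the Cauchy--Schwarz inequality,
\[
|G_L(x,x;t,b)-G_\infty(x,x;t,b)|\le t^{-3/2}\e^{\kappa_0(1+t)}\,
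\mathbf P_t\big(\max|\gamma|\ge\operatorname{dist}(x,\partial\Lambda_L)\big)^{1/2}.
\]
The average of the right side over $\Lambda_L$ tends to $0$, by the substitution
$x=Ly$ and dominated convergence. Finally, \eqref{FK} shows that
$G_\infty^{(\omega)}(x,x;t,b)=G_\infty^{(\tau_{-x}\omega)}(0,0;t,b)$, and (F5)
completes the proof.
\end{proof}

\section{The diamagnetic response at arbitrary fugacity}

For $L\in(0,\infty]$ set
\[
F_L(\beta,b,z):=\int\f\,\dd\nu_{L,b}.
\]
Thus $P_L=\frac\epsilon\beta F_L$ for $L<\infty$, while $F_\infty=\cL_0(0,0)$ and
$P_\infty=\frac\epsilon\beta\E[F_\infty]$. The following is the central estimate of
the paper.

\begin{proposition}\label{uniform}
Almost surely:
\begin{itemize}
\item[i)] For all $L\in(0,\infty]$ and $n\ge0$, $\partial_b^nF_L$ exists on
$\cU_\epsilon$ and is holomorphic in $z$. On each compact subset of $\cU_\epsilon$
it is bounded by a non-random constant independent of $L$.
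\item[ii)] As $L\to\infty$, $F_L\to\E[F_\infty]$ locally uniformly on
$\cU_\epsilon$.
\end{itemize}
\end{proposition}

The usual fugacity series converges only in a disc. We expand instead in the
variable
\[
w=w(\zeta):=\frac{\sqrt{1+\zeta}-1}{\sqrt{1+\zeta}+1},
\qquad\text{so that}\quad\zeta=\frac{4w}{(1-w)^2}.
\]
The map $\zeta\mapsto w$ sends $\C\setminus(-\infty,-1]$ conformally onto the unit
disc.

\begin{lemma}\label{cheb}
There are polynomials $q_k(u)=\sum_{j=1}^kc_{kj}u^j$, $k\ge1$, with
$\sum_j|c_{kj}|\le7^k$, such that for $u\in[0,1]$ and $\zeta\notin(-\infty,-1]$,
\[
0\le q_k(u)\le2k^2u,\qquad \ln(1+\zeta u)=2\sum_{k\ge1}\frac{w^k}{k}\,q_k(u).
\]
\end{lemma}

\begin{proof}
Write $u=\sin^2(\theta/2)$ and put $q_k:=1-\cos k\theta=2\sin^2(k\theta/2)$. Then
$0\le q_k\le2k^2u$. The Chebyshev polynomials $p_k(u):=\cos k\theta$ satisfy
$p_0=1$, $p_1=1-2u$ and $p_{k+1}=(2-4u)p_k-p_{k-1}$. By induction, $p_k$ has degree
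$k$ and constant term $1$, and the moduli of its coefficients sum to at most $7^k$.
Finally,
\[
1+\zeta u=\frac{(1-w\e^{i\theta})(1-w\e^{-i\theta})}{(1-w)^2}.
\]
Take logarithms, which are holomorphic in $|w|<1$ and vanish at $w=0$, and expand
in powers of $w$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{uniform}]
Fix a compact subset of $\cU_\epsilon$ and let $w=w(\epsilon z\e^{-\beta E_0})$. On
this set $0<\beta_1\le\beta\le\beta_2$ and $|w|\le\varrho<1$, for some constants
$\beta_1,\beta_2,\varrho$. Apply Lemma \ref{cheb} with $u=\e^{-\beta(E-E_0)}$. The
bound $q_k\le2k^2u$ permits termwise integration against $\nu_{L,b}$, so
\begin{equation}\label{series}
F_L=2\sum_{k\ge1}\frac{w^k}{k}\,Q_{k,L}(\beta,b),\qquad
Q_{k,L}(\beta,b):=\int q_k(u)\,\dd\nu_{L,b}=\sum_{j=1}^kc_{kj}Z_L(j\beta,b).
\end{equation}
The last expression is holomorphic in $|\Im b|<\pi/(k\beta)$. By Proposition
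\ref{heat} i), the two expressions for $Q_{k,L}$ give respectively
\begin{align*}
|Q_{k,L}(\beta,b)|&\le2k^2Z_L(\beta,b)\le Ck^2&&\text{for }b\in\R,\\
|Q_{k,L}(\beta,b)|&\le7^k\beta_1^{-3/2}\e^{\kappa(1+k\beta_2)}\le C^k
&&\text{for }|\Im b|\le1/(k\beta).
\end{align*}
Here $C\ge1$ depends only on $\beta_1,\beta_2,\kappa$. Hadamard's three-lines
theorem, applied on each side of the real axis, yields
\[
|Q_{k,L}(\beta,b)|\le(Ck^2)^{1-s}\,C^{ks},\qquad s:=k\beta|\Im b|\le1 .
\]
In particular $|Q_{k,L}|\le C^2k^2$ when $|\Im b|\le1/(\beta k^2)$. By Cauchy's
inequality,
\begin{equation}\label{key}
|\partial_b^nQ_{k,L}(\beta,b)|\le n!\,C^2\beta_2^{\,n}\,k^{2n+2},\qquad b\in\R .
\end{equation}
Since $\sum_kk^{2n+1}\varrho^k<\infty$, the series \eqref{series} can be
differentiated termwise any number of times. The differentiated series converge
uniformly, with non-random bounds independent of $L$. As $w$ is holomorphic in $z$,
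this proves i).

The series also shows that $F_\infty$ is measurable in $\omega$. By Proposition
\ref{heat} ii), $Q_{k,L}\to\E[Q_{k,\infty}]$ locally uniformly for every $k$.
Together with \eqref{key} for $n=0$, this proves ii).
\end{proof}

\section{The bulk operators}

It remains to compute two derivatives of $F_\infty$. This is a deterministic
problem. Fix a Kato-decomposable $V$ with $H_\infty(0)\ge E_0$, a point
$(\beta,b,z)\in\cU_\epsilon$ and a contour $\Gamma$. Constants may depend on these
data.

\begin{proposition}\label{bulk}
The operators $T_1,T_2$ are bounded, and the integrals \eqref{Ln} converge in norm.
Each $\cL_n$ is locally trace class and has a bounded continuous kernel. Moreover,
as $h\to0$,
\begin{equation}\label{taylor}
F_\infty(\beta,b+h,z)=\cL_0(0,0)+h\,\cL_1(0,0)+\frac{h^2}{2}\,\cL_2(0,0)+O(|h|^3).
\end{equation}
\end{proposition}

\subsection{Preliminaries}

The indices $j,l$ take the values $1,2$, and $x^\mu$ denotes a monomial in
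$x_1,x_2$. Write $H:=H_\infty(b)$ and $\Pi_j:=i\partial_j+ba_j$. Note that $\Pi_j$
commutes with $a_j$. For $\xi\in\Gamma$ and $h\in\R$, let
$R_h:=(H_\infty(b+h)-\xi)^{-1}$, so that $R_0=R$. Put
\[
S_1:=\sum_ja_j\Pi_jR=\sum_j\Pi_ja_jR,\qquad S_2:=\tfrac12|a|^2R .
\]
These operators will act on
$\cW:=\{\psi: x^\mu\psi\in L^2(\R^3)\text{ for all }\mu\}$. Let $\cA$ be the unital
algebra of operator-valued functions of $\xi\in\Gamma$ generated by $R$, $\Pi_jR$,
$R\Pi_j$ and $\Pi_jR\Pi_l$. The following lemma is proved in the Appendix.

\begin{lemma}\label{algebra}
\begin{itemize}
\item[i)] Each $A\in\cA$ is bounded on $L^2$ and norm continuous in $\xi$. Its norm
grows at most polynomially in $|\xi|$.
\item[ii)] Each $A\in\cA$ maps $\cW$ into itself, and $[x_j,A]\in\cA$. Moreover
$[x_j,R]=iR\Pi_jR$.
\item[iii)] On $\cW$ one has $R_h=R-R_h(hS_1+h^2S_2)$.
\end{itemize}
\end{lemma}

Let $\cB$ be the algebra of operators on $\cW$ generated by $\cA$, $x_1$ and $x_2$.
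By ii),
\begin{equation}\label{move}
[x_j,AR]=\big([x_j,A]+iAR\Pi_j\big)R\in\cA R\qquad\text{for }A\in\cA .
\end{equation}
Moving the coordinates to the right, we see that every element of $\cB R$ is a
finite sum of terms $ARx^\mu$ with $A\in\cA$.

For $0<\delta\le1$, let $\varphi_\delta$ be the indicator function of the ball
$|x|<\delta$ divided by its volume. Then
$\|x^\mu\varphi_\delta\|_1\le\delta^{|\mu|}$. By the spectral theorem, $R_h$ and
$R_h^*$ have the form $MY$, with $Y$ taken at the field $b+h$ and
$\|M\|\le C(1+|\xi|)$. Hence Lemma \ref{kernels} i) and Lemma \ref{algebra} i) give,
for each $X\in\cB R$,
\begin{equation}\label{test}
\big|\langle\varphi_\delta,\,x^\mu R_hX\,x^{\mu'}\varphi_\delta\rangle\big|
\le C(1+|\xi|)^N\,\delta^{|\mu|+|\mu'|},
\end{equation}
with $C$ and $N$ independent of $\xi$, $h$ and $\delta$.

\subsection{Proof of Proposition \ref{bulk}}

Consider the operators
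\begin{equation}\label{Tcomm}
T_1=\sum_j\Pi_j[a_j,R]=\frac i2\big(\Pi_2R\Pi_1-\Pi_1R\Pi_2\big)R,\qquad
T_2=\frac12\sum_j\big[a_j,[a_j,R]\big].
\end{equation}
Since $a$ is linear, their distribution kernels are \eqref{Tkernel}. Both belong to
$\cA R$, the second by \eqref{move}. By Lemma \ref{kernels} i) their kernels are
functions, with no singular part on the diagonal. So they are the integral
operators of Section 1.2.

It follows that $RT_1$ and $R(T_1^2-T_2)$ have the form $YM(\xi)Y$, with $M(\xi)$
continuous and polynomially bounded. As $\f$ decays exponentially on $\Gamma$, we
get $\cL_n=YM_nY$ with $M_n$ bounded for $n=1,2$. This also holds for $n=0$, with
$M_0=(H-\xi_0)^2\f(H)$. Lemma \ref{kernels} ii) now gives every assertion except
\eqref{taylor}.

Iterating Lemma \ref{algebra} iii), we obtain on $\cW$
\begin{equation}\label{expansion}
\begin{aligned}
R_h={}&R-h\,RS_1+h^2R\,(S_1^2-S_2)\\
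&+h^3\big\{R\,(S_1S_2+S_2S_1+hS_2^2)-R_h(S_1+hS_2)^3\big\}.
\end{aligned}
\end{equation}
The operators $S_l$ and $S_l\Pi_j$ belong to $\cB$. Thus
$S_lS_1=\sum_j(S_l\Pi_j)a_jR$ and $S_lS_2$ belong to $\cB R$, and so do all longer
products. Therefore \eqref{test}, with $\mu=\mu'=0$, applies to every term in the
braces.

We next replace $S_l$ by $T_l$ in the first line of \eqref{expansion}. From
\eqref{Tcomm},
\[
S_1-T_1=\sum_j\Pi_jRa_j,\qquad S_2-T_2=\sum_j\big(a_jRa_j-\tfrac12Ra_j^2\big).
\]
Because $\sum_jx_ja_j(x)=0$,
\begin{equation}\label{first}
R(S_1-T_1)=-i\sum_j[x_j,R]\,a_j=-i\sum_jx_jRa_j .
\end{equation}
Writing $S_1^2-T_1^2=(S_1-T_1)T_1+S_1(S_1-T_1)$, we deduce
\begin{multline}\label{second}
R(S_1^2-S_2)-R(T_1^2-T_2)\\
=\sum_j\Big(-i\,x_jR\,a_jT_1+R\,(S_1\Pi_j)R\,a_j-R\,a_jR\,a_j+\tfrac12R^2a_j^2\Big).
\end{multline}
Each term on the right has the form $x^\mu RXx^{\mu'}$ with $X\in\cB R$ and
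$|\mu|+|\mu'|\ge1$. So \eqref{test} applies to it and gains a factor $\delta$.

Take the matrix element of \eqref{expansion} between two copies of
$\varphi_\delta$, multiply by $\frac{i}{2\pi}\f(\xi)$, and integrate over $\Gamma$.
The difference \eqref{first} contributes
$ih\sum_j\langle x_j\varphi_\delta,\cL_0\,a_j\varphi_\delta\rangle$. This is
$O(\delta^2)$, since $\cL_0$ has a bounded kernel. The difference \eqref{second}
contributes $O(\delta)$. Hence, uniformly in $|h|\le1$ and $0<\delta\le1$,
\[
\big\langle\varphi_\delta,\f(H_\infty(b+h))\varphi_\delta\big\rangle
=\Big\langle\varphi_\delta,\Big(\cL_0+h\cL_1+\frac{h^2}{2}\cL_2\Big)\varphi_\delta\Big\rangle
+O(\delta)+O(|h|^3).
\]
All four operators have continuous kernels. Letting $\delta\to0$ at fixed $h$ gives
\eqref{taylor}. \qed

\section{Proof of Theorem \ref{main}}

We work on the event of probability one on which Proposition \ref{uniform} holds.

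\emph{Proof of} i). For $P_L$ this is Proposition \ref{uniform} i). The bounds there
are non-random, so we may differentiate under the expectation:
\begin{equation}\label{underE}
\partial_b^nP_\infty=\frac\epsilon\beta\,\E[\partial_b^nF_\infty],\qquad n\ge0 .
\end{equation}
For the same reason, these functions are locally bounded on $\cU_\epsilon$ and
holomorphic in $z$.

\emph{Proof of} ii). Let $g_L:=P_L-P_\infty$. By Proposition \ref{uniform},
$g_L\to0$ locally uniformly, and each $\partial_b^ng_L$ is locally bounded uniformly
in $L$. For $0<h\le1$, Taylor's formula gives
\[
|\partial_b^{n+1}g_L(b)|\le\frac2h\sup_{[b,b+1]}|\partial_b^ng_L|
+\frac h2\sup_{[b,b+1]}|\partial_b^{n+2}g_L| .
\]
Let $L\to\infty$ and then $h\to0$. By induction on $n$, $\partial_b^ng_L\to0$
locally uniformly on $\cU_\epsilon$. Cauchy's formula in $z$ extends this to
$\partial_z^m\partial_b^ng_L$.

\emph{Proof of} iii). Since $F_\infty$ is smooth in $b$, \eqref{taylor} shows that
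$\partial_b^nF_\infty=\cL_n(0,0)$ for $n=0,1,2$. In particular $\cL_n(0,0)$ is a
bounded random variable. The claim now follows from \eqref{underE}. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{kernels}}

Take $\xi_0$ below the spectrum of $H_\infty(0)$ and below $-C$, with $C$ from (F3).
Then $Y^2=\int_0^\infty t\e^{\xi_0t}\e^{-tH_\infty(b)}\dd t$ has the kernel
\[
k(x,y)=\int_0^\infty t\,\e^{\xi_0t}\,G_\infty(x,y;t,b)\,\dd t .
\]
By (F2), (F3) and dominated convergence, $k$ is continuous and bounded uniformly in
$b$. Let $\varphi_{\delta,x}$ be the indicator function of the ball of radius
$\delta$ about $x$, divided by its volume. Then
$\langle Y\varphi_{\delta,x},Y\varphi_{\delta',y}\rangle\to k(x,y)$ as
$\delta,\delta'\to0$. Hence $r_x:=\lim_{\delta\to0}Y\varphi_{\delta,x}$ exists in
$L^2$, and $\langle r_x,r_y\rangle=k(x,y)$. So $x\mapsto r_x$ is bounded and
continuous.

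For $\psi\in L^2$ we have $(Y\psi)(x)=\langle r_x,\psi\rangle$ at each Lebesgue
point of $Y\psi$. By duality, $Y\varphi=\int\varphi(y)\,r_y\,\dd y$ for
$\varphi\in L^1\cap L^2$. These two formulas give the kernels and the bound in i)
and ii). The first also shows that $\mathbf 1_UY$ is Hilbert--Schmidt for bounded
$U$, so that $\mathbf 1_UYMY\mathbf 1_U$ is trace class. \qed

\subsection{Proof of Lemma \ref{algebra}}

i) Let $\cQ$ be the form domain of $H$, with the norm $\|(H-\xi_0)^{1/2}\psi\|_2$,
so that $\cQ\subset L^2\subset\cQ^*$. Since $C_0^\infty$ is dense in $\cQ$, the
elements of $\cQ^*$ are distributions, and $\Pi_j$ always acts in that sense. By
(F1), $\Pi_j:\cQ\to L^2$ is bounded. By duality, so is $\Pi_j:L^2\to\cQ^*$. The map
$R:\cQ^*\to\cQ$ is continuous in $\xi$, and its norm is
$\|(H-\xi_0)R\|\le C(1+|\xi|)$. This proves i) for the generators, and hence for
$\cA$.

ii) The unitary operator $U_s:=\e^{isx_j}$ preserves $\cQ$, and
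\[
U_s\Pi_lU_{-s}=\Pi_l+s\delta_{jl},\qquad
U_sRU_{-s}=\big(H+s\Pi_j+\tfrac12s^2-\xi\big)^{-1}.
\]
As a map $\cQ^*\to\cQ$, the last operator is norm differentiable at $s=0$, with
derivative $-R\Pi_jR$. By the Leibniz rule, for each $A\in\cA$ the family
$U_sAU_{-s}$ has a norm derivative $A'\in\cA$ at $s=0$. For example,
\[
(\Pi_lR\Pi_m)'=\delta_{jl}R\Pi_m+\delta_{jm}\Pi_lR-(\Pi_lR\Pi_j)(R\Pi_m).
\]
If $\psi\in\cW$, then $U_sA\psi=(U_sAU_{-s})U_s\psi$ is differentiable at $s=0$. By
Stone's theorem, $x_jA\psi\in L^2$ and $x_jA\psi=Ax_j\psi-iA'\psi$. Thus
$[x_j,A]=-iA'$. Induction on $|\mu|$ gives $x^\mu A\psi\in L^2$ for all $\mu$.

iii) Let $\psi\in\cW$ and $v:=R\psi$. By ii), $v$ and $\Pi_jv$ lie in $\cW$. So by
(F1), $v$ is in the form domain of $H_\infty(b+h)$. Expanding the square gives, in
the sense of distributions,
\[
\big(\tfrac12(i\nabla+(b+h)a)^2+V-\xi\big)v=\psi+hS_1\psi+h^2S_2\psi .
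\]
The right side is in $L^2$ and $C_0^\infty$ is a form core. Hence $v$ is in the
domain of $H_\infty(b+h)$, and applying $R_h$ proves iii). \qed

\begin{thebibliography}{MMP2}

\bibitem[ABN]{ABN} N. Angelescu, M. Bundaru, G. Nenciu, \emph{On the Landau
diamagnetism}, Commun. Math. Phys. \textbf{42} (1975), 9--28.

\bibitem[BCL1]{BCL1} P. Briet, H. D. Cornean, D. Louis, \emph{Diamagnetic
expansions for perfect quantum gases}, J. Math. Phys. \textbf{47} (2006), 083511;
arXiv:math-ph/0605013.

\bibitem[BCL2]{BCL2} P. Briet, H. D. Cornean, D. Louis, \emph{Diamagnetic
expansions for perfect quantum gases II: uniform bounds}, Asymptot. Anal.
\textbf{59} (2008), 109--123; arXiv:0712.3184.

\bibitem[BCS]{BCS} P. Briet, H. D. Cornean, B. Savoie, \emph{Diamagnetism of
quantum gases with singular potentials}, J. Phys. A \textbf{43} (2010), 474008;
arXiv:1005.1584.

\bibitem[BS]{BS} P. Briet, B. Savoie, \emph{A rigorous approach to the magnetic
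response in disordered systems}, arXiv:1112.6177 (2011).

\bibitem[BHL]{BHL} K. Broderix, D. Hundertmark, H. Leschke, \emph{Continuity
properties of Schr\"odinger semigroups with magnetic fields}, Rev. Math. Phys.
\textbf{12} (2000), 181--225; arXiv:math-ph/9808004.

\bibitem[C]{C} H. D. Cornean, \emph{On the magnetization of a charged Bose gas in
the canonical ensemble}, Commun. Math. Phys. \textbf{212} (2000), 1--27.

\bibitem[CMT]{CMT} H. D. Cornean, M. Moscolari, S. Teufel, \emph{From orbital
magnetism to bulk-edge correspondence}, arXiv:2107.13456 (2021).

\bibitem[JP]{JP} M. Jarnicki, P. Pflug, \emph{Separately Analytic Functions},
European Mathematical Society, Z\"urich, 2011.

\bibitem[L]{L} P. L\'evy, \emph{Wiener's random function, and other Laplacian
random functions}, Proc. Second Berkeley Symp. Math. Statist. Probab., University
of California Press, 1951, 171--187.

\bibitem[MMP1]{MMP1} N. Macris, Ph. A. Martin, J. V. Pul\'e, \emph{Diamagnetic
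currents}, Commun. Math. Phys. \textbf{117} (1988), 215--241.

\bibitem[MMP2]{MMP2} N. Macris, Ph. A. Martin, J. V. Pul\'e, \emph{Large volume
asymptotics of Brownian integrals and orbital magnetism}, Ann. Inst. H. Poincar\'e
Phys. Th\'eor. \textbf{66} (1997), 147--183.

\bibitem[PF]{PF} L. Pastur, A. Figotin, \emph{Spectra of Random and
Almost-Periodic Operators}, Springer, Berlin, 1992.

\bibitem[ST]{ST} H. Schulz-Baldes, S. Teufel, \emph{Orbital polarization and
magnetization for independent particles in disordered media}, Commun. Math. Phys.
\textbf{319} (2013), 649--681; arXiv:1201.4812.

\bibitem[Si]{Si} B. Simon, \emph{Schr\"odinger semigroups}, Bull. Amer. Math. Soc.
(N.S.) \textbf{7} (1982), 447--526.

\bibitem[U]{U} N. Ueki, \emph{On spectra of random Schr\"odinger operators with
magnetic fields}, Osaka J. Math. \textbf{31} (1994), 177--187.

\end{thebibliography}

\end{document}
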